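\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ice}{\mathsf{Inter}}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\gap}{gap}

\title[Tightness by cluster swapping]{Tightness of interlacing geometric line ensembles by cluster swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Dimitrov on line ensembles that are locally distributed as interlacing geometric random walk bridges. The theorem says that if every curve is tight at every fixed time, then the ensembles are tight as random continuous functions, and their subsequential limits have the Brownian Gibbs property. We treat any open time interval and any number of curves. The proof rests on one counting inequality, obtained by swapping two configurations on a cluster, which bounds the law of interlacing bridges directly by that of independent ones. It needs no monotone coupling, no strong coupling and no preliminary estimate on the separation of the curves.
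\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{Section1}

\subsection{Introduction}\label{Section1.1}
A random family of labeled curves is called a \emph{Gibbsian line ensemble} when its conditional law in any window is that of independent bridges, modified by an interaction between neighbors. The central example is the parabolic Airy line ensemble of Corwin and Hammond \cite{CH14}. There the bridges are Brownian and the interaction forbids them to meet, which is known as the \emph{Brownian Gibbs property}. By the characterization theorems of \cite{DM21,AH23}, an ensemble with this property can be identified from information about its top curve. Much of the work in a convergence proof therefore goes into showing that the prelimit ensembles are tight and that their limits are Brownian Gibbsian, see e.g.\ \cite{CH14,DFF21,Ser23,Dim24,LZ26}.

This paper concerns ensembles of integer-valued curves $L_1,L_2,\dots$ that are locally uniform subject to the constraints
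\begin{equation*}
L_{i+1}(s)\le L_i(s-1)\le L_i(s).
\end{equation*}
Such ensembles come from the Schur processes of \cite{OR03} and from their half-space and periodic variants. Dimitrov \cite{Dim24} proved that for them one-point tightness already implies both tightness and the Brownian Gibbs property of all subsequential limits. Our goal is to give a simpler proof of his theorem in its full generality.

\subsection{Main result}\label{Section1.2}
We first state the result for infinitely many curves on the whole line. The general version is Theorem \ref{ThmGeneral}.

Let $\mathbb{Y}$ be the set of partitions, and write $\mu\preceq\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. Fix $p\in(0,\infty)$, put $\sigma=\sqrt{p(1+p)}$, and fix positive reals $d_N\to\infty$. Let $\mathfrak{L}^N(s)=(L^N_1(s),L^N_2(s),\dots)$, $s\in\mathbb{Z}$, be random partitions with the following two properties.

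\medskip
\noindent\textbf{Assumption 1. (One-point tightness)} For some reals $C_N$, the sequence $\sigma^{-1}d_N^{-1/2}(L^N_i(\lfloor td_N\rfloor)-ptd_N-C_N)$ is tight whenever $i\in\mathbb{N}$ and $t\in\mathbb{R}$.

\medskip
\noindent\textbf{Assumption 2. (Interlacing Gibbs property)} For some integers $\hat A_N\le \hat B_N$ with $\hat A_N/d_N\to-\infty$ and $\hat B_N/d_N\to\infty$, the sequence $\mathfrak{L}^N(\hat A_N),\dots,\mathfrak{L}^N(\hat B_N)$, given its first and last terms, is uniform among the chains $\lambda^{\hat A_N}\preceq\cdots\preceq\lambda^{\hat B_N}$ in $\mathbb{Y}$ with those first and last terms.

\begin{theorem}[{\cite[Theorem 1.1]{Dim24}}]\label{ThmMain}
Under Assumptions 1 and 2, interpolate each $L_i^N$ linearly and set
\[
\cL^N_i(t)=\sigma^{-1}d_N^{-1/2}\left(L^N_i(td_N)-ptd_N-C_N\right).
\]
Then $\cL^N=\{\cL_i^N\}_{i\ge1}$ is tight in $C(\mathbb{N}\times\mathbb{R})$, and each of its subsequential limits has the Brownian Gibbs property.
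\end{theorem}

\begin{remark}
All function spaces carry the topology of locally uniform convergence. The Brownian Gibbs property is recalled in Definition \ref{DefBGP}.
\end{remark}

The usual route to such a theorem goes back to \cite{CH14}. One compares the top $k$ curves with $k$ independent bridges that have the \emph{same} endpoints, at the cost of the inverse of the probability that these bridges satisfy the constraints. To control this cost one has to know that the endpoints are separated from each other and from the curve below. This is a hypothesis in \cite{CH14}, and it takes substantial work in \cite{DFF21,Ser23,Dim24}. In \cite{Dim24} a monotone coupling is built from Markov chains, and four estimates for a single bridge are derived from it and from the strong coupling of \cite{DW21} (whose full strength, as noted there, is not needed). These lead to a separation estimate, and then to a bound on the modulus of continuity.

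We compare the curves instead with independent bridges that have \emph{lower} endpoints, which we are free to choose far apart. With probability bounded away from zero, such bridges interlace and climb above a given level throughout a middle window. If the original curves stay below this level, then an injective swap hands their values on the window over to the independent bridges. The resulting inequality, Lemma \ref{LemSwap}, involves neither the curve below nor the spacing of the original endpoints. One application of it bounds the maximum of the top curve. A second gives
\begin{equation*}
\PP(\text{the top $k$ curves lie in }E)\le\varepsilon+\kappa^{-1}\,\PP(\text{$k$ independent bridges lie in }E)
\end{equation*}
for all events $E$ on the window, with $\kappa>0$ independent of $N$ and $E$. Tightness and the strict ordering of the limiting curves are then immediate.

Several ingredients come from earlier work. The swap is a hard-constraint case of Sheffield's cluster swapping \cite[Chapter 8]{She05}, and is closely related to the cell transfer of Lam and Pylyavskyy \cite{LP07}; see also Remark \ref{RemDaykin}. The first-passage decomposition in Section \ref{Section4.1} and the passage to the limit in Section \ref{Section4.4} are the standard ones, see \cite{CH14,DFF21} and \cite[Sections 5.1 and 5.4]{Dim24}. For the Airy line ensemble, much sharper comparisons with Brownian motion are known \cite{Dau23}.

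The argument closest to ours in outline is that of Liao and Zhang for the six-vertex model. As summarized in \cite[Section 1.5 and the start of Section 7]{LZ26}, they use stochastic monotonicity and a scaling limit for interacting bridges, and obtain both tightness and strict ordering by resampling on a larger interval and comparing with wall-free bridges on its middle part. We claim no novelty for that outline. What we add is that one elementary injection performs the whole comparison, directly against independent bridges, and also takes the place of stochastic monotonicity. The only limit theorem used for tightness is then the invariance principle for a single bridge.

\subsection{Outline}\label{Section1.3}
Section \ref{Section2} fixes notation and records some classical facts about bridges, whose proofs are recalled in Appendix \ref{AppendixA}. Section \ref{Section3} proves the swapping inequality. In Section \ref{Section4} we state the general theorem, deduce Theorem \ref{ThmMain} from it, and prove it. No result of \cite{Dim24} is used.

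\section{Basic definitions and results}\label{Section2}
This section defines the discrete and continuous Gibbs properties and the scaling that links them. We write $\ii{a}{b}$ for the set of integers $j$ with $a\le j\le b$, allowing $b=\infty$.

\subsection{Geometric line ensembles}\label{Section2.1}
Let $S<T$ be integers. An \emph{increasing path} on $\ii{S}{T}$ is a weakly increasing function $\ii{S}{T}\to\mathbb{Z}$. A finite or infinite family $Q=(Q_1,Q_2,\dots)$ of increasing paths \emph{interlaces} if
\begin{equation}\label{EqInter}
Q_{i+1}(s)\le Q_i(s-1)\quad\text{for all $s\in\ii{S+1}{T}$ and all consecutive indices $i,i+1$.}
\end{equation}
This forces $Q_1\ge Q_2\ge\cdots$ on $\ii{S}{T}$.

For $\vec x,\vec y\in\mathbb{Z}^k$, let $\Omega(S,T,\vec x,\vec y)$ be the finite set of $k$-tuples of increasing paths with $Q_i(S)=x_i$ and $Q_i(T)=y_i$. A uniform element of this set consists of $k$ independent paths, which we call \emph{free bridges}. For an increasing path $g$, let $\Omega_{\ice}(S,T,\vec x,\vec y,g)$ be the set of $Q\in\Omega(S,T,\vec x,\vec y)$ such that $(Q_1,\dots,Q_k,g)$ interlaces.

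\begin{definition}\label{DefIGP}
Let $J\in\mathbb{N}\cup\{\infty\}$. A random family $\{L_i\}_{i\in\ii{1}{J}}$ of increasing paths on $\ii{T_0}{T_1}$ has the \emph{interlacing Gibbs property} if it interlaces and the following holds for each $m\in\ii{1}{J-1}$. Given $\vec x=(L_i(T_0))_{i\le m}$, $\vec y=(L_i(T_1))_{i\le m}$ and $g=L_{m+1}$, the tuple $(L_1,\dots,L_m)$ is uniform on $\Omega_{\ice}(T_0,T_1,\vec x,\vec y,g)$.
\end{definition}

The definition in \cite[Section 2.1]{Dim24} asks for conditional uniformity on every block of curves and every subinterval, so it implies ours.

For $k\in\ii{1}{J-1}$ and $T_0\le S<T\le T_1$, let $\cF(k,S,T)$ be the $\sigma$-algebra generated by the values $L_i(s)$ with $(i,s)$ in $\ii{1}{J}\times\ii{T_0}{T_1}$ but not in $\ii{1}{k}\times\ii{S+1}{T-1}$. We use Definition \ref{DefIGP} in the following form:
\begin{equation}\label{EqGibbs}
\begin{gathered}
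\text{given $\cF(k,S,T)$, the restriction of $(L_1,\dots,L_k)$ to $\ii{S}{T}$ is uniform on}\\
\Omega_{\ice}\left(S,T,(L_i(S))_{i\le k},(L_i(T))_{i\le k},L_{k+1}|_{\ii{S}{T}}\right).
\end{gathered}
\end{equation}
Indeed, a uniform law conditioned on some coordinates is uniform on the possible completions. So for $m\in\ii{k}{J-1}$ the definition gives \eqref{EqGibbs} with the conditioning limited to indices $i\le m+1$. Take $m=J-1$ if $J<\infty$, and otherwise let $m\to\infty$ and use martingale convergence.

All Brownian bridges below have diffusion parameter $1$.

\begin{definition}[{\cite[Definition 2.7]{DM21}}]\label{DefBGP}
Let $K\in\mathbb{N}\cup\{\infty\}$ and let $\Lambda$ be an interval. A random element $\cL$ of $C(\ii{1}{K}\times\Lambda)$ has the \emph{partial Brownian Gibbs property} if almost surely $\cL_1>\cL_2>\cdots$ on $\Lambda$, and the following holds for all $j\le k$ in $\ii{1}{K-1}$ and $a<b$ in $\Lambda$. Given the values of $\cL$ outside $\ii{j}{k}\times(a,b)$, the curves $\cL_j,\dots,\cL_k$ on $[a,b]$ are distributed as independent Brownian bridges $B_i$ from $(a,\cL_i(a))$ to $(b,\cL_i(b))$, conditioned on
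\[
\cL_{j-1}>B_j>\cdots>B_k>\cL_{k+1}\quad\text{on }[a,b],
\]
where $\cL_0=\infty$. For $K=\infty$ this is the \emph{Brownian Gibbs property} of \cite{CH14}.
\end{definition}

\subsection{Some properties}\label{Section2.2}
Keep $p$, $\sigma$ and $d_N$ as in Section \ref{Section1.2}. The \emph{height} of a point $(s,z)\in\mathbb{Z}^2$ is $\sigma^{-1}d_N^{-1/2}(z-ps)$. It is at most $r$ exactly when $z\le z_N(s,r)$, where
\[
z_N(s,r)=\lfloor ps+\sigma d_N^{1/2}r\rfloor .
\]
The \emph{rescaling} of a linearly interpolated path $Q$ on $\ii{S}{T}$ is denoted by the matching calligraphic letter:
\[
\mathcal{Q}(t)=\sigma^{-1}d_N^{-1/2}\left(Q(td_N)-ptd_N\right),\qquad t\in[S/d_N,T/d_N].
\]
To compare continuous functions on different compact intervals, we extend them to $\mathbb{R}$ by constants. In the rest of this section $S_N,T_N$ are integers with $S_N/d_N\to a$ and $T_N/d_N\to b$, where $a<b$.

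The first lemma is the invariance principle for bridges, which goes back to Liggett \cite{Lig68}.

\begin{lemma}\label{LemCLT}
Suppose that the heights of $(S_N,X_N)$ and $(T_N,Y_N)$ converge to reals $x$ and $y$. Then the free bridge between these two points exists for large $N$, and its rescaling converges weakly, in the uniform topology, to the Brownian bridge from $(a,x)$ to $(b,y)$.
\end{lemma}

For a finite tuple $f=(f_1,f_2,\dots)$ of continuous functions on $[a,b]$, set
\[
\gap(f)=\min_i\min_{t\in[a,b]}\left(f_i(t)-f_{i+1}(t)\right),
\]
with $\gap(f)=\infty$ for a single function. Suppose that $Q^N$ are tuples of increasing paths on $\ii{S_N}{T_N}$ whose rescalings converge uniformly to $f$. With $t=s/d_N$, condition \eqref{EqInter} reads $\mathcal{Q}^N_i(t-d_N^{-1})-\mathcal{Q}^N_{i+1}(t)\ge p\sigma^{-1}d_N^{-1/2}$. The minimum of the left side over $i$ and $s$ tends to $\gap(f)$, and the right side tends to $0$. Hence
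\begin{equation}\label{EqGap}
\mathbf{1}\{Q^N\text{ interlaces}\}\to\mathbf{1}\{\gap(f)>0\}\quad\text{provided that }\gap(f)\ne0.
\end{equation}

The second lemma collects two familiar facts, cf.\ \cite[Corollaries 2.9 and 2.10]{CH14}.

\begin{lemma}\label{LemBB}
Let $B=(B_1,\dots,B_k)$ be independent Brownian bridges from $(a,x_i)$ to $(b,y_i)$.
\begin{enumerate}
\item If an open set $O\subseteq C([a,b])^k$ contains a tuple with these endpoints, then $\PP(B\in O)>0$.
\item If $g\in C([a,b])$, $x_1>\cdots>x_k>g(a)$ and $y_1>\cdots>y_k>g(b)$, then $\PP(\gap(B,g)>0)>0$ and $\PP(\gap(B,g)=0)=0$.
\end{enumerate}
\end{lemma}

\section{An estimate for multi-curve ensembles}\label{Section3}
In this section we prove the only estimate on interlacing paths that we need. For a $k$-tuple of paths $Q$ and a set of times $I$, write $Q|_I=(Q_i(s))_{i\in\ii{1}{k},\,s\in I}$.

\begin{lemma}\label{LemSwap}
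Let $\vec x,\vec y,\vec x\,',\vec y\,'\in\mathbb{Z}^k$ satisfy $x_i'\le x_i$ and $y_i'\le y_i$ for all $i$. Let $Q$ be uniform on $\Omega_{\ice}(S,T,\vec x,\vec y,g)$ and $W$ uniform on $\Omega(S,T,\vec x\,',\vec y\,')$, both sets being non-empty. Then for every $I\subseteq\ii{S}{T}$, $h:I\to\mathbb{R}$ and $E\subseteq\mathbb{Z}^{\ii{1}{k}\times I}$,
\begin{equation}\label{EqSwap}
\PP\left(Q|_I\in E,\ Q_1\le h\text{ on }I\right)\cdot\PP\left(W\text{ interlaces},\ W_k>h\text{ on }I\right)\le\PP\left(W|_I\in E\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{X}=\Omega_{\ice}(S,T,\vec x,\vec y,g)\times\Omega(S,T,\vec x\,',\vec y\,')$, and let $\mathcal{X}_0$ consist of the pairs in $\mathcal{X}$ for which both events on the left of \eqref{EqSwap} occur. It suffices to inject $\mathcal{X}_0$ into $\{(Q',W')\in\mathcal{X}:W'|_I\in E\}$. We construct an involution in Step 1 and check in Step 2 that it does this.

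\medskip
\noindent\textbf{Step 1.} On the set of sites $\ii{1}{k}\times\ii{S}{T}$ draw all arrows of the forms
\[
(i,s-1)\to(i,s)\qquad\text{and}\qquad(i+1,s)\to(i,s-1).
\]
An interlacing $k$-tuple of increasing paths is the same thing as an integer array $Q$ with $Q(u)\le Q(v)$ for every arrow $u\to v$. Given two such arrays $Q$ and $W$, call an arrow $u\to v$ \emph{locked} if
\[
\max\{Q(u),W(u)\}>\min\{Q(v),W(v)\}.
\]
Let $\Gamma$ consist of $\ii{1}{k}\times I$ and all sites joined to it by a chain of locked arrows, traversed in either direction. Obtain $(Q',W')$ from $(Q,W)$ by exchanging the two values at every site of $\Gamma$.

Both new arrays respect every arrow $u\to v$. This is clear if $\Gamma$ contains both or neither of $u,v$. Otherwise the arrow is not locked, so both values at $u$ are at most both values at $v$. Moreover, $\Gamma$ depends only on the unordered pairs $\{Q(u),W(u)\}$, and the exchange preserves these. Thus $(Q,W)\mapsto(Q',W')$ is an involution, and in particular it is injective.

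\medskip
\noindent\textbf{Step 2.} On a locked arrow $u\to v$ we have $W(u)>Q(v)$ or $Q(u)>W(v)$, and accordingly
\[
W(v)\ge W(u)>Q(v)\ge Q(u)\qquad\text{or}\qquad Q(v)\ge Q(u)>W(v)\ge W(u).
\]
So $W-Q$ has the same strict sign at both ends of a locked arrow.

Now let $(Q,W)\in\mathcal{X}_0$. On $I$ we have $W_i\ge W_k>h\ge Q_1\ge Q_i$ for all $i$, and therefore $W>Q$ on all of $\Gamma$. Since $W\le Q$ at times $S$ and $T$, no site at these times lies in $\Gamma$, and the exchange keeps all endpoints. Since $Q'\ge Q$, the constraints $Q'_k(s-1)\ge g(s)$ still hold. Hence $(Q',W')\in\mathcal{X}$, and $W'|_I=Q|_I\in E$.
\end{proof}

\begin{remark}\label{RemDaykin}
The lemma also follows from Daykin's inequality $|\mathcal{A}||\mathcal{B}|\le|\mathcal{A}\vee\mathcal{B}||\mathcal{A}\wedge\mathcal{B}|$ for finite subsets of a distributive lattice \cite{Day77}. Take for $\mathcal{A}$ and $\mathcal{B}$ the two events on the left of \eqref{EqSwap}. The pointwise maxima lie in $\Omega_{\ice}(S,T,\vec x,\vec y,g)$, and the pointwise minima lie in the event on the right.
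\end{remark}

\section{General conditions for tightness}\label{Section4}
We now state the general theorem and deduce Theorem \ref{ThmMain}.

\begin{theorem}[{\cite[Theorem 5.1]{Dim24}}]\label{ThmGeneral}
Let $p\in(0,\infty)$, $\sigma=\sqrt{p(1+p)}$, $K\in\mathbb{N}\cup\{\infty\}$, and $\Lambda=(\alpha,\beta)$ with $-\infty\le\alpha<\beta\le\infty$. For $i\in\ii{1}{K+1}$ let $L^N_i:\mathbb{Z}\to\mathbb{Z}$ be random functions, interpolated linearly. Suppose that $d_N>0$, $\hat A_N,\hat B_N\in\mathbb{Z}$ and $K_N\in\mathbb{N}\cup\{\infty\}$ are such that:
\begin{itemize}
\item $d_N\to\infty$, $\hat A_N/d_N\to\alpha$, $\hat B_N/d_N\to\beta$ and $K_N\to K+1$;
\item the sequence $\sigma^{-1}d_N^{-1/2}(L^N_i(\lfloor td_N\rfloor)-ptd_N)$ is tight whenever $i\in\ii{1}{K}$ and $t\in\Lambda$;
\item for large $N$, the family $\{L^N_i\}_{i\in\ii{1}{K_N}}$ restricted to $\ii{\hat A_N}{\hat B_N}$ has the interlacing Gibbs property.
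\end{itemize}
Put $\cL^N_i(t)=\sigma^{-1}d_N^{-1/2}(L^N_i(td_N)-ptd_N)$. Then $\cL^N=\{\cL^N_i\}_{i\in\ii{1}{K}}$ is tight in $C(\ii{1}{K}\times\Lambda)$, and each of its subsequential limits has the partial Brownian Gibbs property.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Condition the uniform law in Assumption 2 further on all curves of index greater than $m$. The top $m$ curves become uniform on $\Omega_{\ice}(\hat A_N,\hat B_N,\vec x,\vec y,g)$, where $\vec x,\vec y$ are their endpoints and $g$ is the next curve. This law depends only on $(\vec x,\vec y,g)$, so Definition \ref{DefIGP} holds. Theorem \ref{ThmGeneral} now applies to the curves $L^N_i-\lfloor C_N\rfloor$, with $K=K_N=\infty$ and $\Lambda=\mathbb{R}$. Replacing $\lfloor C_N\rfloor$ by $C_N$ shifts the rescaled curves by at most $\sigma^{-1}d_N^{-1/2}\to0$.
\end{proof}

The rest of the section proves Theorem \ref{ThmGeneral}. Throughout, $a<b$ are arbitrary points of $\Lambda$, and
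\[
S_N=\lfloor ad_N\rfloor,\qquad T_N=\lceil bd_N\rceil,\qquad I_N=\ii{S_N}{T_N}.
\]
For auxiliary times $u,v\in\Lambda$ we write $U_N=\lfloor ud_N\rfloor$ and $V_N=\lfloor vd_N\rfloor$. By assumption, $\cL^N_i(U_N/d_N)$ and $\cL^N_i(V_N/d_N)$ are tight for each $i\in\ii{1}{K}$. We always take $N$ so large that the indices and times in use lie in $\ii{1}{K_N}$ and $\ii{\hat A_N}{\hat B_N}$. Then \eqref{EqGibbs} applies, and we denote its $\sigma$-algebra by $\cF_N(k,S,T)$.

\subsection{No big max}\label{Section4.1}
We first show that the top curve has no high peak, because a peak would make it high at a fixed later time.

\begin{lemma}\label{LemMax}
For every $\varepsilon>0$ there is $R>0$ such that for all large $N$
\[
\PP\Big(\max_{s\in I_N}\cL^N_1(s/d_N)>R\Big)\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix $u,v\in\Lambda$ with $b<u<v$. Choose $M>0$ so that each of the events
\[
H_N=\{\cL^N_1(U_N/d_N)>M\}\qquad\text{and}\qquad D_N=\{\cL^N_1(V_N/d_N)<-M\}
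\]
has probability at most $\varepsilon/3$ for all $N$. For $t\in[a,b]$, the value at time $u$ of a Brownian bridge from $(t,R)$ to $(v,-M)$ has mean at least $-M+(R+M)\frac{v-u}{v-a}$ and variance at most $v-a$. Fix $R>0$ so large that this value exceeds $M$ with probability at least $3/4$ for every $t\in[a,b]$.

Let $W^{N,s}$ be the free bridge from $(s,z_N(s,R))$ to $(V_N,z_N(V_N,-M))$. For all large $N$ and all $s\in I_N$, this bridge exists and
\begin{equation}\label{EqHigh}
\PP\left(\cW^{N,s}(U_N/d_N)>M\right)\ge2/3.
\end{equation}
Otherwise there would be a sequence of exceptions with $N\to\infty$ and $s/d_N\to t\in[a,b]$, contradicting Lemma \ref{LemCLT} and the choice of $R$.

Let $G_s$ be the event that $D_N$ fails and $s$ is the first element of $I_N$ with $\cL^N_1(s/d_N)>R$. It belongs to $\cF=\cF_N(1,s,V_N)$, and on it $L^N_1\ge W^{N,s}$ at the times $s$ and $V_N$. By \eqref{EqGibbs} we may apply Lemma \ref{LemSwap} on $\ii{s}{V_N}$ with $k=1$, $I=\{U_N\}$, $h=z_N(U_N,M)$ and $E=\{z:z\le h\}$. Together with \eqref{EqHigh} it gives
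\[
\PP(H_N^c\mid\cF)\cdot\tfrac23\le\tfrac13\quad\text{on }G_s .
\]
Thus $\PP(G_s)\le2\PP(G_s\cap H_N)$. The events $G_s$ are disjoint, so the probability in the lemma is at most $\PP(D_N)+\sum_s\PP(G_s)\le\PP(D_N)+2\PP(H_N)\le\varepsilon$.
\end{proof}

\subsection{Domination by free bridges}\label{Section4.2}
In this subsection and the next, the statement that an ensemble lies in a subset of $C(\ii{1}{k}\times[a,b])$ refers to its restriction to $\ii{1}{k}\times[a,b]$.

\begin{proposition}\label{PropDom}
Fix $k\in\ii{1}{K}$, $\varepsilon>0$, and $u,v\in\Lambda$ with $u<a<b<v$. There are $\kappa>0$ and $k$-tuples of free bridges $W^N$, whose rescalings converge weakly to independent Brownian bridges $B=(B_1,\dots,B_k)$ on $[u,v]$, such that for all large $N$
\begin{equation}\label{EqDom}
\PP(\cL^N\in E)\le\varepsilon+\kappa^{-1}\PP(\cW^N\in E)\quad\text{for every Borel set }E\subseteq C(\ii{1}{k}\times[a,b]).
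\end{equation}
\end{proposition}

\begin{proof}
By one-point tightness and Lemma \ref{LemMax}, we can choose $M>0$ so that, with $h(s)=z_N(s,M)$, each of the events
\[
E^{\mathsf{side}}=\{\cL^N_k(U_N/d_N)\ge-M,\ \cL^N_k(V_N/d_N)\ge-M\},\qquad E^{\mathsf{top}}=\{L^N_1\le h\text{ on }I_N\}
\]
has probability at least $1-\varepsilon/2$ for large $N$. For $i\in\ii{1}{k}$ let $W^N_i$ be independent free bridges from $(U_N,z_N(U_N,-M-i))$ to $(V_N,z_N(V_N,-M-i))$. By Lemma \ref{LemCLT} and Skorohod's representation theorem \cite[Theorem 6.7]{Bil99}, we may assume that $\cW^N\to B$ uniformly almost surely, where the $B_i$ are independent Brownian bridges from $(u,-M-i)$ to $(v,-M-i)$.

Consider the open set
\[
O=\{f\in C([u,v])^k:\gap(f)>0\text{ and }f_k>M\text{ on }[a,b]\}.
\]
It contains $(\phi-1,\dots,\phi-k)$ whenever $\phi$ is continuous, $\phi(u)=\phi(v)=-M$ and $\phi>M+k$ on $[a,b]$. So $\kappa=\frac12\PP(B\in O)$ is positive by Lemma \ref{LemBB}(1). By \eqref{EqGap} and Fatou's lemma, for large $N$
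\[
\PP\left(W^N\text{ interlaces},\ W^N_k>h\text{ on }I_N\right)\ge\kappa .
\]

The event $E^{\mathsf{side}}$ belongs to $\cF=\cF_N(k,U_N,V_N)$, and on it $L^N_i\ge L^N_k\ge W^N_i$ at the times $U_N$ and $V_N$ for all $i\le k$. A rescaled path on $[a,b]$ is determined by the values of the path on $I_N$. Hence \eqref{EqGibbs} and Lemma \ref{LemSwap}, applied on $\ii{U_N}{V_N}$ with $I=I_N$, give
\[
\PP\left(\{\cL^N\in E\}\cap E^{\mathsf{top}}\mid\cF\right)\cdot\kappa\le\PP(\cW^N\in E)\quad\text{on }E^{\mathsf{side}}.
\]
Integrating over $E^{\mathsf{side}}$ and adding the probabilities that $E^{\mathsf{side}}$ or $E^{\mathsf{top}}$ fails, we get \eqref{EqDom}.
\end{proof}

\subsection{Tightness and curve separation}\label{Section4.3}
The sequence $\cW^N$ in Proposition \ref{PropDom} converges weakly, so some compact set $\mathcal{K}\subset C(\ii{1}{k}\times[a,b])$ satisfies $\PP(\cW^N\notin\mathcal{K})\le\kappa\varepsilon$ for large $N$. By \eqref{EqDom} we have $\PP(\cL^N\notin\mathcal{K})\le2\varepsilon$ for large $N$, and for all $N$ after enlarging $\mathcal{K}$. Thus the restrictions of $\cL^N$ to each set $\ii{1}{k}\times[a,b]$ are tight. Since $C(\ii{1}{K}\times\Lambda)$ is a closed subspace of a countable product of spaces $C(\ii{1}{k}\times[a,b])$, the sequence $\cL^N$ is tight.

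From now on we work along a subsequence on which $\cL^N$ converges weakly to some $\cL$. Fix $i\in\ii{1}{K-1}$ and $t\in[a,b]$. Apply \eqref{EqDom} with $k=i+1$ to the open set $\{f:|f_i(t)-f_{i+1}(t)|<\delta\}$. The portmanteau theorem gives
\[
\PP\left(\cL_i(t)=\cL_{i+1}(t)\right)\le\varepsilon+\kappa^{-1}\PP\left(|B_i(t)-B_{i+1}(t)|\le\delta\right).
\]
As $u<t<v$, the Gaussian variable $B_i(t)-B_{i+1}(t)$ is non-degenerate. Letting $\delta\to0$ and then $\varepsilon\to0$ shows that the left side vanishes. The inequality $\cL^N_i(t)\ge\cL^N_{i+1}(t)$ passes to the limit, and therefore
\begin{equation}\label{EqSep}
\PP\left(\cL_i(t)>\cL_{i+1}(t)\right)=1\quad\text{for each }t\in\Lambda\text{ and }i\in\ii{1}{K-1}.
\end{equation}

\subsection{Brownian Gibbs property}\label{Section4.4}
It remains to check Definition \ref{DefBGP} for $\cL$. Fix $k\in\ii{1}{K-1}$. Step 1 treats the block $\ii{1}{k}$, and Step 2 deduces the rest.

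\medskip
\noindent\textbf{Step 1.} Let $F$ be a bounded continuous function of the restriction of an ensemble to $\ii{1}{k}\times[a,b]$. Let $H$ be a bounded continuous function of its values at finitely many points outside $\ii{1}{k}\times[a,b]$. For large $N$ the variable $H(\cL^N)$ is $\cF_N(k,S_N,T_N)$-measurable, so \eqref{EqGibbs} gives
\begin{equation}\label{EqPre}
\begin{gathered}
\EE\left[F(\cL^N)H(\cL^N)\right]=\EE\left[\Psi_N\,H(\cL^N)\right],\quad\text{where}\\
\Psi_N=\frac{\EE_W\left[F(\cW^N)\,\mathbf{1}\{(W^N,L^N_{k+1}|_{I_N})\text{ interlaces}\}\right]}{\PP_W\left((W^N,L^N_{k+1}|_{I_N})\text{ interlaces}\right)}.
\end{gathered}
\end{equation}
Here $W^N$ now denotes $k$ free bridges on $I_N$ with the same endpoints as $L^N_1,\dots,L^N_k$, and $\EE_W,\PP_W$ average over these bridges only. Since $k+1\le K$, the variable $\Psi_N$ is a function of $\cL^N$. By Skorohod's theorem we may thus assume in \eqref{EqPre} that $\cL^N\to\cL$ almost surely.

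Fix an outcome for which this convergence holds and the curves of $\cL$ are strictly ordered at $a$ and at $b$. By \eqref{EqSep}, almost every outcome qualifies. Put $g=\cL_{k+1}|_{[a,b]}$. By Lemma \ref{LemCLT}, we can realize the bridges on an auxiliary space so that $\cW^N\to B$ uniformly almost surely, where the $B_i$ are independent Brownian bridges from $(a,\cL_i(a))$ to $(b,\cL_i(b))$. By Lemma \ref{LemBB}(2), $\gap(B,g)$ is almost surely non-zero, and is positive with positive probability. So \eqref{EqGap} and bounded convergence yield
\[
\Psi_N\to\Psi:=\frac{\EE_B\left[F(B)\,\mathbf{1}\{\gap(B,g)>0\}\right]}{\PP_B\left(\gap(B,g)>0\right)}.
\]
As $|\Psi_N|\le\sup|F|$, we can let $N\to\infty$ in \eqref{EqPre} and obtain $\EE[F(\cL)H(\cL)]=\EE[\Psi H(\cL)]$.

Let $\cF_{\mathrm{ext}}$ be generated by the values of $\cL$ outside $\ii{1}{k}\times(a,b)$. The variables $H(\cL)$ are closed under products, and they generate $\cF_{\mathrm{ext}}$ because the curves are continuous and $\Lambda$ is open. Also, $\Psi$ is $\cF_{\mathrm{ext}}$-measurable: write each $B_i$ as an affine function plus a bridge from $0$ to $0$, and use Fubini's theorem. By the monotone class theorem, $\EE[F(\cL)\mid\cF_{\mathrm{ext}}]=\Psi$, first for bounded continuous $F$ and then for all bounded Borel $F$. That is, given $\cF_{\mathrm{ext}}$, the top $k$ curves on $[a,b]$ have the law of $B$ conditioned on $B_1>\cdots>B_k>g$.

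\medskip
\noindent\textbf{Step 2.} Step 1 shows in particular that almost surely $\cL_1>\cdots>\cL_{k+1}$ on all of $[a,b]$. Taking countably many $k$ and $[a,b]$, we find that almost surely all the curves are strictly ordered on $\Lambda$.

Finally, let $j\in\ii{2}{k}$. With respect to independent Brownian bridges, the conditional law in Step 1 has density proportional to
\[
\mathbf{1}\{B_1>\cdots>B_{j-1}\}\cdot\mathbf{1}\{B_{j-1}>B_j>\cdots>B_k>g\}.
\]
If we also condition on the top $j-1$ curves, only the second factor remains, with $B_{j-1}=\cL_{j-1}$. This is the law required in Definition \ref{DefBGP}, and Theorem \ref{ThmGeneral} is proved. \qed

\begin{remark}
One-point tightness was used only at the auxiliary times $u$ and $v$ of Lemma \ref{LemMax} and Proposition \ref{PropDom}. It is therefore enough to assume it on a subset of $\Lambda$ with infimum $\alpha$ and supremum $\beta$. In Theorem \ref{ThmMain}, for example, integer times suffice.
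\end{remark}

\appendix

\section{Proofs of results from Section \ref{Section2}}\label{AppendixA}
Both arguments below are classical and are included for completeness.

\subsection{Proof of Lemma \ref{LemCLT}}
Put $n=T_N-S_N$ and $z=Y_N-X_N$. Then $(z-pn)/(\sigma\sqrt n)\to w:=(y-x)/\sqrt{b-a}$. In particular $z\ge0$ for large $N$, so the bridge exists. Let $Z$ be the random walk from $0$ whose steps equal $j\in\mathbb{Z}_{\ge0}$ with probability $(1-q)q^j$, where $q=p/(1+p)$. The steps have mean $p$ and variance $\sigma^2$. All increasing paths from $(0,0)$ to $(n,z)$ are equally likely for $Z$, so the free bridge is a translate of $Z$ conditioned on $Z(n)=z$. After an affine change of coordinates with convergent coefficients, it suffices to show that under this conditioning $\zeta_n(t)=(Z(nt)-pnt)/(\sigma\sqrt n)$ converges weakly in $C([0,1])$ to the Brownian bridge from $(0,0)$ to $(1,w)$.

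Let $\varphi_t$ be the centered Gaussian density of variance $t$. The local central limit theorem \cite[Section 3.5]{Dur19} states that
\[
\sup_{j\in\mathbb{Z}}\left|\sigma\sqrt m\,\PP(Z(m)=j)-\varphi_1\left(\frac{j-pm}{\sigma\sqrt m}\right)\right|\to0\quad\text{as }m\to\infty.
\]
Fix $\theta\in(0,1)$ and let $m=\lceil\theta n\rceil$. The conditioned law of $Z$ on $\ii{0}{m}$ has density
\[
\left.\frac{\PP(Z(n-m)=z-j)}{\PP(Z(n)=z)}\right|_{j=Z(m)}=\frac{\varphi_{1-\theta}(w-\zeta_n(m/n))}{\varphi_1(w)}+o(1)
\]
with respect to the unconditioned law, and the error is uniform in the path. By Donsker's theorem \cite[Theorem 8.2]{Bil99}, the unconditioned $\zeta_n$ converges weakly to Brownian motion. So the conditioned law of $\zeta_n$ on $[0,\theta]$ converges to Wiener measure weighted by $f\mapsto\varphi_{1-\theta}(w-f(\theta))/\varphi_1(w)$, which is the law of the Brownian bridge on $[0,\theta]$. The reversal $Z(\cdot)\mapsto z-Z(n-\cdot)$ preserves the conditioned law, so the conditioned $\zeta_n$ is also tight on $[1-\theta,1]$. Taking $\theta=2/3$ gives tightness on $[0,1]$, and letting $\theta\to1$ identifies the limit. \qed

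\subsection{Proof of Lemma \ref{LemBB}}
Wiener measure charges every non-empty open set of paths started at $0$. A Brownian bridge is the image of a Brownian motion under the map that corrects the endpoints by adding an affine function. This map is continuous and onto the paths with the prescribed endpoints, which proves (1).

For (2), let $\ell_i$ be affine with $\ell_i(a)=x_i-g(a)$ and $\ell_i(b)=y_i-g(b)$. The open set $\{f:\gap(f,g)>0\}$ contains $(g+\ell_1,\dots,g+\ell_k)$, so it has positive probability by (1).

Next, put $B_{k+1}=g$ and fix $i\in\ii{1}{k}$. Let $\xi=B_i(\frac{a+b}{2})$, and let $\psi$ be the tent function that vanishes at $a,b$ and equals $1$ at $\frac{a+b}{2}$. The Gaussian process $B_i-\xi\psi$ is uncorrelated with $\xi$, hence independent of it. Condition on this process and on $B_{i+1}$. The function $B_i-B_{i+1}$ is then positive at $a$ and $b$, and strictly increasing in $\xi$ at each point of $(a,b)$. So its minimum is $0$ for at most one value of $\xi$, and $\xi$ has no atoms. A union bound over $i$ gives $\PP(\gap(B,g)=0)=0$. \qed

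\end{document}
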